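\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bd}{\mathbf d}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\by}{\mathbf y}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ii}{\mathrm i}
\newcommand{\Isun}{I_{\circleddash}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mah}{\mathsf M}
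\newcommand{\Dcal}{\mathcal D}
\newcommand{\Gv}{\widehat\Gamma^{\vee}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\vir}{\mathrm{vir}}

\title[Sunset integrals and equivariant local Gromov--Witten theory]
{Sunset integrals with arbitrary masses in arbitrary dimension and
equivariant local Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the $(n-1)$-loop sunset Feynman integral through genus-zero
one-point descendant invariants, for every $n\geq2$ and for arbitrary positive
masses, dimension $D$ and propagator exponents $\nu_i$. The invariants are a
torus-equivariant deformation, with weights $1-D/2$ and $\nu_i-D/2$, of those
of the local Calabi--Yau $n$-fold over a $(1,\ldots,1)$ hypersurface in
$(\PP^1)^n$. The mirror map does not depend on the weights. We prove that the
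descendant series converge on the domain
\[
 |Q_1|,\ldots,|Q_n|<1,\qquad
 \int_{(S^1)^n}\log\sum_{i<j}|Q_iQ_j|^{1/2}\,|w_i-w_j|^2<0,
\]
and that for $n\geq3$ this domain cannot be enlarged. The case $n\geq4$,
$D=2$, $\nu_i=1$ with equal masses is an identity of germs due to Maennel and
Vanhove. We obtain its exact radius of convergence, and prove an inequality for
logarithmic potentials that they left as a hypothesis. The convergence proof
rests on a Wiener--Hopf factorization whose factors have nonnegative
coefficients in the flat coordinates.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}\label{sec:intro}

Feynman integrals give periods of algebraic varieties~\cite{BEK}, and for some
graphs these varieties are Calabi--Yau. Mirror symmetry then suggests that the
large-momentum expansion of the integral counts rational curves. This has been
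made precise for the sunset graphs, in which two vertices are joined by $n$
edges. Bloch, Kerr and Vanhove~\cite{BKV} treated two loops, and Maennel and
Vanhove~\cite{MV} treated all higher loop orders. The theorem of~\cite{MV}
assumes equal masses, two dimensions and unit propagator exponents, and it is
an identity of germs at infinite momentum. In this paper we remove the three
assumptions and find the exact region in which the curve-counting series
converges.

Let $n\geq2$, let $m_1,\ldots,m_n>0$ be the masses, and let
$s_0=(m_1+\cdots+m_n)^2$ be the threshold. For a dimension $D$ and exponents
$\nu_1,\ldots,\nu_n$ put
\begin{equation}\label{eq:weights}
 \lambda=1-D/2,\qquad \alpha_i=\nu_i-D/2 .
\end{equation}
The sunset integral at squared momentum $s$ is
\begin{equation}\label{eq:schwinger}
 \Isun(s)=\frac1{\prod_i\Gamma(\nu_i)}\int_{\mathbb R_+^n}
 e^{-\sum_im_i^2x_i+sW(x)}\,W(x)^{D/2}\prod_{i=1}^nx_i^{\alpha_i}\frac{dx_i}{x_i},
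 \qquad \frac1{W(x)}=\sum_{i=1}^n\frac1{x_i}.
\end{equation}
It converges for $s<0$ and small $(\lambda,\alpha)$. Elsewhere it is defined by
analytic continuation in $s\in\C\setminus[s_0,\infty)$ and by meromorphic
continuation in $(\lambda,\alpha)$, as in~\cite{Speer}.

Write $\E$ for the average over the torus $|w_1|=\cdots=|w_n|=1$, and put
$\fq=|\sum_im_iw_i|^2$. For $s\in\C\setminus[0,\infty)$ the mirror coordinate,
the Novikov variables and the period prefactor are
\begin{equation}\label{eq:R}
 R(s)=-\E\Log(\fq-s),\qquad Q=e^R,\qquad Q_i=m_i^2Q,\qquad
 \Pi(s)=(-1)^{n-1}R'(s).
\end{equation}

On the geometric side we read $\lambda$ and the $\alpha_i$ as the equivariant
parameters of a torus $\mathbb T=(\C^*)^{n+1}$. It acts on $Y=(\PP^1)^n$ so
that the two fixed points of the $i$th factor have classes $p_i$ and
$p_i-\alpha_i$. Put $H=\sum_ip_i$, and let $\mathcal L_+$ and $\mathcal L_-$ be
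the equivariant line bundles with first Chern classes $H$ and $\lambda-H$. For
$0\neq\bd\in\N^n$ the universal map $f$ and the universal curve $\pi$ over
$\Mbar_{0,1}(Y,\bd)$ give vector bundles $E_+=\pi_*f^*\mathcal L_+$ and
$E_-=R^1\pi_*f^*\mathcal L_-$. Define
\begin{equation}\label{eq:invariants}
 \langle\psi^a\delta\rangle_\bd
 =\int_{\Mbar_{0,1}(Y,\bd)}\psi^a\ev^*\!\delta\;e(E_+)\,e(E_-),
 \qquad
 \Bigl\langle\frac\delta{1-\psi}\Bigr\rangle_\bd
 =\sum_{a\geq0}\langle\psi^a\delta\rangle_\bd .
\end{equation}
The second series turns out to be the expansion of a rational function of
$(\lambda,\alpha)$. At $\alpha=0$ these are the descendant invariants of the
local Calabi--Yau $n$-fold $X_n=\Tot(K_{F_n})$, where $F_n\subset Y$ is a smooth
hypersurface of degree $(1,\ldots,1)$ and $\lambda$ is the weight of the fibre
scaling. The dual equivariant Gamma class is
\begin{equation}\label{eq:Gamma}
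 \Gv=\frac{\Gamma(1-\lambda+H)}{\Gamma(1-H)}
 \prod_{i=1}^n\Gamma(1-p_i)\,\Gamma(1+\alpha_i-p_i).
\end{equation}
Finally put $|\bd|=\sum_id_i$, $\bQ^p=\exp\sum_ip_i(R+\log m_i^2)$ and
\begin{equation}\label{eq:rho}
 \varkappa=\exp\E\log(s_0-\fq),\qquad
 \rho=1/\max\{\varkappa,m_1^2,\ldots,m_n^2\}.
\end{equation}

\begin{theoremA}[Theorem~\ref{thm:assembly}]
Let $n\geq2$ and let the masses be arbitrary positive numbers. For every
$s\in\C\setminus[0,\infty)$ with $|Q(s)|<\rho$, as meromorphic functions of
$(D,\nu_1,\ldots,\nu_n)\in\C^{n+1}$,
\[
 \Isun(s)=\frac{\Pi(s)\,e^{-\lambda R}}{\prod_i\Gamma(\nu_i)\,m_i^{2\alpha_i}}
 \left[\int_YH\,\Gv\bQ^p-\sum_{\bd\neq0}\bQ^\bd
 \Bigl\langle\frac{(|\bd|+H-\lambda)\,\Gv\bQ^p}{1-\psi}\Bigr\rangle_\bd\right].
\]
The series converges absolutely, and it may be expanded term by term about any
value of $(D,\nu)$.
\end{theoremA}

Dimensional regularization, with $D=2-2\varepsilon$ and $\nu_i=1$, is the case
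in which all the weights equal $\varepsilon$. The coefficient of
$\varepsilon^k$ then involves the descendants $\psi^a$ with $a\leq n-2+k$. If no
mass exceeds the sum of the others, the series converges along the whole
physical cut $s>s_0$ (Corollary~\ref{cor:cut}).

The constant $\rho$ comes from a domain in all $n$ Novikov variables. Set
\begin{equation}\label{eq:Omega}
 \Mah(\bQ)=\exp\E\log\sum_{i<j}|Q_iQ_j|^{1/2}|w_i-w_j|^2,\qquad
 \Omega=\{\bQ\in\C^n:\Mah(\bQ)<1,\ \max_i|Q_i|<1\}.
\end{equation}
Let $\Dcal_0(\bQ)=\sum_\bd\langle\delta_0\rangle_\bd\,\bQ^\bd$, with
$\delta_0=H^{n-2}/(n-2)!$, be the primary one-point potential of $X_n$.

\begin{theoremB}[Theorems~\ref{thm:convergence} and~\ref{thm:sharp}]
Every series $\sum_\bd\langle\psi^a\delta\rangle_\bd\,\bQ^\bd$ converges
absolutely on $\Omega$. For $n\geq3$ the domain of convergence of $\Dcal_0$ is
exactly $\Omega$, and for all positive masses the radius of convergence of
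$\Dcal_0(m_1^2Q,\ldots,m_n^2Q)$ is exactly $\rho$.
\end{theoremB}

For $D=2$ and $\nu_i=1$ the coefficient of $R^{n-2}$ in the bracket of
Theorem~A is $-Q\,d\Dcal_0/dQ$. The condition $|Q|<\rho$ is therefore optimal.

\medskip
The proof has four parts.
\begin{enumerate}
\item \emph{Mirror symmetry.} The invariants~\eqref{eq:invariants} are computed
by a Lauricella series $\mathcal S$, after a change of variables that is
independent of the weights (Proposition~\ref{prop:serre}).
\item \emph{Analysis.} Rotating the contour of a Bessel integral writes $\Isun$
as the pairing of $\mathcal S$ with $\Gv$ (Theorem~\ref{thm:gamma}).
\item \emph{Positivity.} The inverse mirror map is obtained from a quadratic
recursion with nonnegative terms. The recursion factors the mirror Laurent
polynomial, and the factors keep the image of $\Omega$ away from the
discriminant of $\mathcal S$ (Theorem~\ref{thm:WH}).
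\item \emph{Sharpness.} An integral formula for the derivative of $\Dcal_0$
exhibits a singularity at the threshold, and another at $s=0$ when one mass
dominates (Theorem~\ref{thm:sharp}).
\end{enumerate}

The closest earlier results are those of~\cite{MV} and its companion~\cite{MV2}.
\begin{itemize}
\item Theorem~10.1 of~\cite{MV} is the germ at $s=-\infty$ of Theorem~A for
$n\geq4$, $D=2$ and $\nu_i=m_i=1$. The unequal-mass germ in two dimensions could
also be deduced by combining \cite[Theorem~8]{Iritani} with
\cite[Theorem~6.6]{MV}. Those two results do not cover the weights $\alpha_i$,
and they do not give the domain of convergence.
\item For unit masses, \cite[Corollary~11.5]{MV} gives a lower bound
$r_n\geq1/(n(n-1))$ for the radii of the descendant series. The bound becomes
$\rho$ under a hypothesis on the logarithmic potential of $\fq$, which is tested
numerically there for $4\leq n\leq9$. Corollary~\ref{cor:endpoint} proves that
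hypothesis for all $n$.
\item At three and four loops, \cite{MV2} places the radii in
$[1/12,\,e^{-7\zeta(3)/\pi^2}]$ and $[1/20,\,0.3366\ldots]$. By Theorem~B the
radius of the primary potential is $\rho$, whose values in these two cases are
about $0.089553$ and $0.051919$ \cite[Remark~11.6]{MV}.
\end{itemize}

Several ingredients are older. Lauricella expansions of sunset integrals go back
to~\cite{BBBS}; see also~\cite{BDFKN,Vanhove}. The Gamma class was observed in
two dimensions in~\cite{BFKNS}, and its role was proved in~\cite{Iritani}.
Theorem~\ref{thm:gamma} rewrites such an expansion in equivariant cohomology.
Theorem~\ref{thm:mirror} is a mirror theorem of a standard
kind~\cite{Givental,LLY,Elezi}. We prove both to fix the normalizations and claim
no priority for them. The description of a local mirror map as a Mahler measure
appears for instance in~\cite{MOY}. The factorization in
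Section~\ref{sec:positive} is the Wiener--Hopf factorization of random walk
theory~\cite{Spitzer}, taken over an ordered lattice as in~\cite{HL}. What we add
is that its factors have nonnegative coefficients in the \emph{flat}
coordinates, and that this controls the descendant series. For enumerative
descriptions of inverse local mirror maps see~\cite{GRZ,You}.

Three limitations should be noted. The torus does not preserve $F_n$, so for
$\alpha\neq0$ the numbers~\eqref{eq:invariants} are twisted invariants of $Y$
that deform those of $X_n$. Sharpness is proved for the primary potential; an
individual descendant series, or the expansion at special $(D,\nu)$, may converge
further. Nothing is asserted on the circle $|Q|=\rho$.

\medskip
Sections~\ref{sec:index} and~\ref{sec:scope} fix notation.
Sections~\ref{sec:mirror} and~\ref{sec:analytic} compute the geometric and the
physical side. Section~\ref{sec:positive} proves convergence,
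Section~\ref{sec:assembly} proves Theorem~A, and Section~\ref{sec:sharp}
completes Theorem~B. Section~\ref{sec:checks} compares the formulas with cases
that can be computed directly.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Index of notation}\label{sec:index}

\begin{center}\small
\begin{tabular}{lll}
\toprule
Symbol & Meaning & Defined\\
\midrule
$\lambda$, $\alpha_i$ & equivariant weights & \eqref{eq:weights}\\
$R$, $Q$, $Q_i$, $\Pi$ & mirror coordinate, Novikov variables, period & \eqref{eq:R}\\
$\varkappa$, $\rho$, $\Mah$, $\Omega$ & convergence constants and domain & \eqref{eq:rho}, \eqref{eq:Omega}\\
$U_\bd$, $U$ & descendant evaluation classes and their series & \eqref{eq:U}\\
$g$, $A$ & mirror series and holomorphic period & \eqref{eq:g}\\
$\mathcal S$ & equivariant Lauricella series & \eqref{eq:S}\\
$\varsigma$ & entire factor that clears the poles in $\alpha$ & \eqref{eq:varsigma}\\
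$\chi_\pm$, $\Phi$ & Wiener--Hopf series, and $e^g$ as a series in $\bQ$ & \eqref{eq:chi}, \eqref{eq:WH}\\
\bottomrule
\end{tabular}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Scope and conventions}\label{sec:scope}

Throughout, $n\geq2$. We write $\mathsf e_k$ for the elementary symmetric
functions, $\theta_y=\sum_iy_i\partial_{y_i}$ and
$\theta_Q=\sum_iQ_i\partial_{Q_i}$. The Bessel identities that we use are in
\cite[Chapter~10]{DLMF}.

\subsection{Equivariant classes and invariants}
The ring
\[
 H^*_{\mathbb T}(Y)=\Q[\lambda,\alpha_1,\ldots,\alpha_n][p_1,\ldots,p_n]\big/
 \bigl(p_i(p_i-\alpha_i)\bigr)_{1\leq i\leq n}
\]
has the square-free monomials in the $p_i$ as a basis over $\Q[\lambda,\alpha]$.
The fixed points are indexed by the subsets $\sigma\subset\{1,\ldots,n\}$. At
$\sigma$ one has $p_i=\alpha_i$ for $i\in\sigma$ and $p_i=0$ otherwise. A function
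of the $p_i$, such as $\Gv$, denotes the class with the same values at the fixed
points. Its coordinates in the basis are divided differences, so they are
holomorphic near $(\lambda,\alpha)=0$ if the function is holomorphic at the
origin. The integral $\int_Y$ applies $f\mapsto(f(\alpha_i)-f(0))/\alpha_i$ in
each variable $p_i$.

Since $Y$ is convex, $\Mbar_{0,1}(Y,\bd)$ is smooth of dimension $n-2+2|\bd|$.
The bundles $E_\pm$ have ranks $|\bd|\pm1$. Hence
$\langle\psi^a\delta\rangle_\bd$ is a homogeneous polynomial in
$(\lambda,\alpha)$ of degree $a+\deg\delta-(n-2)$, in complex degrees. Let $E'_+$
be the kernel of the surjection $E_+\to\ev^*\mathcal L_+$, and put
\begin{equation}\label{eq:U}
 U_\bd=\ev_*\frac{e(E'_+)\,e(E_-)}{1-\psi},\qquad
 U=\sum_{\bd\neq0}U_\bd\,\bQ^\bd,\qquad\text{so that}\quad
 \Bigl\langle\frac\delta{1-\psi}\Bigr\rangle_\bd=\int_YH\,\delta\,U_\bd .
\end{equation}
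At first $U_\bd$ lies in the completion of $H^*_{\mathbb T}(Y)$ by degree. Its
$\psi^a$ term has degree $a+1$.

\begin{proposition}\label{prop:local}
At $\alpha=0$,
\[
 \langle\psi^a\delta\rangle_\bd=\sum_\beta
 \int_{[\Mbar_{0,1}(X_n,\beta)]^\vir}\psi^a\ev^*\!\delta,
\]
where $\beta$ runs over the curve classes of $F_n$ of multidegree $\bd$, and the
integrals are equivariant for the fibre scaling.
\end{proposition}
\begin{proof}
For the convex bundle $\mathcal L_+$, the class $e(E_+)$ is the pushforward of
$\sum_\beta[\Mbar_{0,1}(F_n,\beta)]^\vir$ \cite{KKP}. The bundle
$K_{F_n}=\mathcal L_-|_{F_n}$ is negative. So nonconstant stable maps to $X_n$ lie
in the zero section, and the virtual class for $X_n$ is that for $F_n$ capped with
$e(E_-)$. Details are in \cite[Theorems~5.4, 5.5 and Proposition~6.1]{MV}, where
the assumption $n\geq4$ serves only to reduce the sum over $\beta$ to one term.
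\end{proof}

\subsection{The mirror map and the domain}
Define
\begin{equation}\label{eq:g}
 g(\by)=\sum_{\bd\neq0}\frac1{|\bd|}\binom{|\bd|}{d_1,\ldots,d_n}^{\!2}(-\by)^\bd,
 \qquad A=1+\theta_yg,\qquad Q_i=y_ie^{g(\by)} .
\end{equation}
Then $\theta_y=A\theta_Q$. Put $y_i=-m_i^2/s$ with $|s|>s_0$. The multinomial
theorem gives $g=\sum_{k\geq1}\E(\fq^k)/(ks^k)=-\E\Log(1-\fq/s)$. Therefore
\begin{equation}\label{eq:Rg}
 R(s)=g-\Log(-s),\qquad R'(s)=\E\frac1{\fq-s}=-\frac As,
\end{equation}
and the two definitions of $Q_i$ agree. The functions $Q(s)$ and $R'(s)$ extend
holomorphically across $(s_0,\infty)$, where both are negative.

The function $\Mah$ is homogeneous of degree one and nondecreasing in each
$|Q_i|$. By monotone convergence it is continuous along decreasing sequences.
Hence $\Omega$ and the larger set $\Omega_c=\{\Mah<1\}$ are unions of open
polydiscs centred at the origin. Since
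$s_0-\fq=\sum_{i<j}m_im_j|w_i-w_j|^2$, we have
$\varkappa=\Mah(m_1^2,\ldots,m_n^2)$. Thus $(m_1^2Q,\ldots,m_n^2Q)$ lies in
$\Omega$ exactly when $|Q|<\rho$. The weighted arithmetic--geometric mean
inequality and $\E\log|w_i-w_j|=0$ give $\varkappa\geq\sum_{i<j}m_im_j$. In
particular
\begin{equation}\label{eq:polygon}
 \varkappa\geq\max_im_i^2\quad\text{if no mass exceeds the sum of the others.}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The equivariant twisted mirror calculation}\label{sec:mirror}

\subsection{The two quoted theorems}
Put $\Delta_\bd(z)=\prod_i\prod_{r=1}^{d_i}(p_i+rz)(p_i-\alpha_i+rz)$. Rational
functions of $z$ are expanded in $1/z$. The total space of $\mathcal L_-$ is a
smooth semi-projective toric variety, with toric divisors $p_i$, $p_i-\alpha_i$
and $\lambda-H$. Its $I$-function is $1+O(z^{-2})$, so the equivariant toric mirror
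theorem takes the following form.

\begin{theorem}[{\cite[Theorem~4.2]{Givental}, \cite[Theorem~31]{CCIT}}]\label{thm:toric}
For every $\bd\neq0$,
\[
 (\lambda-H)\,\ev_*\frac{e(E_-)}{z(z-\psi)}
 =\frac{\prod_{r=0}^{|\bd|-1}(\lambda-H-rz)}{\Delta_\bd(z)} .
\]
\end{theorem}

\begin{theorem}[Coates--Givental, {\cite[Theorem~2]{CG}}]\label{thm:CG}
Let $M$ be a smooth projective variety and $L$ a line bundle on $M$. Put $J_0=1$
and $J_\beta=\ev_*\bigl([\Mbar_{0,1}(M,\beta)]^\vir/(z(z-\psi))\bigr)$ for
$\beta\neq0$, and let
\[
 I_L(z)=\sum_\beta y^\beta J_\beta\,
 \frac{\prod_{r\leq L\cdot\beta}(\mu+c_1(L)+rz)}{\prod_{r\leq0}(\mu+c_1(L)+rz)} .
\]
Then $-zI_L(-z)$ lies on the Givental cone of the theory of $M$ twisted by the
Euler class $e_\mu(R\pi_*f^*L)$, where $\mu$ is the weight of the scaling of $L$.
\end{theorem}

No positivity of $L$ is required. Recall that the twisted $J$-function at $\tau$,
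evaluated at $-z$, is the only point of the cone of the form $-z+\tau+O(z^{-1})$.

\subsection{The mixed equivariant series}
Write $h=H-\lambda$. This class is not a zero divisor, since its value at each
fixed point is a nonzero polynomial.

\begin{theorem}\label{thm:mirror}
Under the substitution $Q_i=y_ie^{g(\by)}$,
\begin{equation}\label{eq:mirror}
 \sum_{\bd\geq0}\by^\bd\,
 \frac{\prod_{r=1}^{|\bd|}(H+r)\prod_{r=0}^{|\bd|-1}(-h-r)}{\Delta_\bd(1)}
 =e^{hg}\,(1-hU).
\end{equation}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:CG} does not allow a torus action on the target, so we apply it
to a finite approximation of the Borel construction. Let $P=(\PP^N)^{n+1}$, with
hyperplane classes $\lambda,\alpha_1,\ldots,\alpha_n$. Let $Y_P\to P$ be the
associated $Y$-bundle; it carries the line bundles $\mathcal L_\pm$. Let
$M\to Y_P$ be the projective completion of the total space of $\mathcal L_-$.
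Write $\iota\colon Y_P\to M$ for the zero section, $Z_0$ for its class, and
$Z_\infty$ for the divisor at infinity. Then $\iota^*Z_0=-h$, and the normal
bundle of $Z_\infty$ has class $h$.

Choose an ample class $b$ on $P$ such that $h+b$ is ample on $Y_P$. The class
$Z_\infty+b$ is positive on curves inside $Z_\infty$. On any other irreducible
curve it is nonnegative, and it vanishes only if the curve avoids $Z_\infty$ and
lies over a point of $P$. Such a curve lies in the zero section, because
$\mathcal L_-$ is negative on $Y$. So $Z_\infty+b$ is nef, and we may work modulo
the ideal of Novikov monomials on which it is positive. The remaining classes are
the fibre classes $\bd\in\N^n$, and $Z_0\cdot\bd=-|\bd|$.

For $\bd\neq0$ the stack $\Mbar_{0,1}(M,\bd)$ is the
$\Mbar_{0,1}(Y,\bd)$-bundle over $P$. It is smooth, with obstruction bundle $E_-$.
Theorem~\ref{thm:toric}, divided by $-h$, therefore gives
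\[
 J_\bd=Z_0\,\frac{\prod_{r=1}^{|\bd|-1}(-h-rz)}{\Delta_\bd(z)} .
\]
Take for $L$ the pullback of $\mathcal L_+$. The leading term in $1/z$ of
$J_\bd\prod_{r=1}^{|\bd|}(\mu+H+rz)$ is
\[
 \frac{Z_0}z\cdot\frac{(-1)^{|\bd|-1}\,|\bd|!\,(|\bd|-1)!}{\prod_id_i!^2}.
\]
Hence $I_L=1-gZ_0/z+O(z^{-2})$, and $zI_L$ is the twisted $J$-function at
$\tau=-gZ_0$. The twisted pairing contains the factor $\mu+H$, and
$e_\mu(E_+)=\ev^*(\mu+H)\,e_\mu(E'_+)$. The divisor equation now gives
\[
 I_L=e^{-gZ_0/z}\Bigl(1+Z_0\sum_{\bd\neq0}\by^\bd e^{|\bd|g}\,
 \ev_*\frac{e_\mu(E'_+)\,e(E_-)}{z(z-\psi)}\Bigr),
\]
where $\ev_*$ takes values in the cohomology of $Y_P$. Each coefficient of this
identity is polynomial in $\mu$. Put $\mu=0$, apply $\iota^*$ and let
$N\to\infty$. The result is homogeneous, so we may put $z=1$.
\end{proof}

\subsection{The quantum-Serre identity}
Define
\begin{equation}\label{eq:S}
 \mathcal S(\by)=\sum_{\bd\geq0}(-\by)^\bd\,
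 \frac{\prod_{r=1}^{|\bd|}(H+r)(h+r)}{\Delta_\bd(1)} .
\end{equation}
The next identity is the equivariant form of \cite[Theorem~7.1]{MV}.

\begin{proposition}\label{prop:serre}
One has $\mathcal S=A\,e^{hg}\bigl(1-(\theta_Q+h)U\bigr)$.
\end{proposition}
\begin{proof}
Apply $\theta_y+h$ to~\eqref{eq:mirror}. The left side becomes $h\mathcal S$,
because $(k+h)\prod_{r=0}^{k-1}(-h-r)=(-1)^kh\prod_{r=1}^k(h+r)$. The right side
becomes $Ae^{hg}(\theta_Q+h)(1-hU)$. Cancel $h$.
\end{proof}

At a fixed point $\sigma$ one has
$\Delta_\bd(1)=\prod_id_i!\prod_{r=1}^{d_i}(r\pm\alpha_i)$, with the upper sign for
$i\in\sigma$. Solve~\eqref{eq:mirror} for $U$. The division by $h$ creates no pole,
since $h$ divides $e^{-hg}-1$ and every term with $\bd\neq0$. So $U_\bd$ is the
Taylor series of a class with rational coordinates, whose poles are simple and lie
on the hyperplanes $\alpha_i\in\Z\setminus\{0\}$. From now on $U_\bd$ denotes this
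rational class. With
\begin{equation}\label{eq:varsigma}
 \varsigma(\alpha)=\prod_{i=1}^n\frac{\sin\pi\alpha_i}{\pi\alpha_i},
\end{equation}
all coefficients of $\varsigma U$ and of $\varsigma\mathcal S$ are entire in
$(\lambda,\alpha)$. The value of $\mathcal S$ at $\sigma$ is the Lauricella series
$F_C(1+H,1+h;1\pm\alpha_1,\ldots,1\pm\alpha_n;-\by)$. On a compact set of weights
the coefficients of $\varsigma\mathcal S$ are bounded by a polynomial in $|\bd|$
times the squared multinomial coefficient. Thus $\varsigma\mathcal S$ is
holomorphic for $\sum_i|y_i|^{1/2}<1$ and all $(\lambda,\alpha)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The physical integral and its equivariant Gamma formula}\label{sec:analytic}

Let $\mathcal P_0$ be the polydisc $|\lambda|,|\alpha_i|<1/(2n)$. Put
$\omega=D/2+\sum_i\alpha_i$ and
$\mathcal N=\prod_im_i^{-2\alpha_i}/\Gamma(\nu_i)$. Integrating out the overall
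scale in~\eqref{eq:schwinger} gives
\begin{equation}\label{eq:simplex}
 \Isun(s)=\frac{\Gamma(\omega)}{\prod_i\Gamma(\nu_i)}
 \int_{u_i>0,\ \sum u_i=1}
 \frac{W(u)^{D/2}\prod_iu_i^{\alpha_i}}{\bigl(\sum_im_i^2u_i-sW(u)\bigr)^{\omega}}\,
 \frac{du_1\cdots du_{n-1}}{u_1\cdots u_n}.
\end{equation}
By Cauchy--Schwarz, $\sum_im_i^2u_i\geq s_0W(u)$. So the base of the denominator
stays in a compact subset of $\C\setminus(-\infty,0]$ when $s$ stays in a compact
subset of $\C\setminus[s_0,\infty)$. Moreover $W(u)\leq\prod_iu_i^{1/n}$, and
$\operatorname{Re}(\alpha_i+D/(2n))>0$ on $\mathcal P_0$. Hence $\Isun$ is
holomorphic on $(\C\setminus[s_0,\infty))\times\mathcal P_0$.

\begin{theorem}\label{thm:gamma}
Let $T>s_0$, $y_i=m_i^2/T$ and $(\lambda,\alpha)\in\mathcal P_0$. Then, with
$\by^p=\exp\sum_ip_i\log y_i$,
\begin{equation}\label{eq:gammaformula}
 \Isun(-T)=(-1)^{n-1}\mathcal N\,T^{\lambda-1}\int_YH\,\Gv\,\by^p\,\mathcal S(\by).
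\end{equation}
\end{theorem}
\begin{proof}
Both sides are holomorphic on $\mathcal P_0$, so we may take the weights real and
nonzero. Put
\[
 \varphi_i(r)=\int_0^\infty x^{\alpha_i}e^{-x-r^2/(4x)}\frac{dx}x
 =2(r/2)^{\alpha_i}K_{\alpha_i}(r),\qquad \Psi(r)=\prod_i\varphi_i(m_ir).
\]
Insert Weber's integral
\[
 W^{1-\lambda}e^{-TW}=2^{\lambda-1}T^{\lambda/2}\int_0^\infty
 r^{1-\lambda}J_{-\lambda}(\sqrt T\,r)\,e^{-r^2/(4W)}\,dr
\]
into~\eqref{eq:schwinger}. The $x_i$-integrals separate, and
\begin{equation}\label{eq:bessel}
 \Isun(-T)=\mathcal N\,2^{\lambda-1}T^{\lambda/2}\int_0^\infty
 r^{1-\lambda}J_{-\lambda}(\sqrt T\,r)\,\Psi(r)\,dr .
\end{equation}
This integral converges absolutely, which justifies the interchange. Indeed $\Psi$
decays exponentially, and at the origin this integrand and those below are
$O(|r|^{1-2|\lambda|-2\sum|\alpha_i|})$, with an exponent greater than $-1$.

Now substitute
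$\pi\ii J_{-\lambda}(x)=e^{\lambda\pi\ii/2}K_\lambda(-\ii x)
-e^{-\lambda\pi\ii/2}K_\lambda(\ii x)$. Rotate the contour to the positive
imaginary axis in the first term, and to the negative imaginary axis in the second.
In the quadrant concerned, the integrand at infinity is bounded by a power of $|r|$
times $\exp(-\sqrt T\,|\operatorname{Im}r|-\sqrt{s_0}\operatorname{Re}r)$. We obtain
\begin{equation}\label{eq:rotated}
 \Isun(-T)=\mathcal N\,2^{\lambda-1}T^{\lambda/2}\int_0^\infty
 r^{1-\lambda}K_\lambda(\sqrt T\,r)\,\frac{\Psi(-\ii r)-\Psi(\ii r)}{\pi\ii}\,dr .
\end{equation}

The expression of $K_{\alpha_i}$ through $I_{\pm\alpha_i}$ is a sum over the two
fixed points of $\PP^1$:
\[
 \varphi_i(r)=-\int_{\PP^1}\Gamma(1-p_i)\Gamma(1+\alpha_i-p_i)
 \sum_{d\geq0}\frac{(r/2)^{2(p_i+d)}}{\prod_{k=1}^d(p_i+k)(p_i-\alpha_i+k)} .
\]
So $\Psi$ is a sum over $\sigma$ and $\bd$ of multiples of $(r/2)^{2v}$, with
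$v=H+|\bd|$ evaluated at $\sigma$. The sum of the absolute values of these terms is
$O(r^Ce^{\sqrt{s_0}\,r})$ at infinity. As $T>s_0$, we may
integrate~\eqref{eq:rotated} term by term. The Mellin transform
\begin{equation}\label{eq:mellin}
 \int_0^\infty r^{1-\lambda}K_\lambda(\sqrt T\,r)\,(r/2)^{2v}\,dr
 =2^{-\lambda}T^{\lambda/2-1-v}\,\Gamma(1+v)\Gamma(1-\lambda+v)
\end{equation}
shows that a term $(r/2)^{2v}$ of $\Psi$ contributes $\mathcal NT^{\lambda-1-v}$
times
\[
 -\frac{\sin\pi v}\pi\,\Gamma(1+v)\Gamma(1-\lambda+v)
 =-H\,\frac{\Gamma(1+h)}{\Gamma(1-H)}\,(-1)^{|\bd|}\prod_{k=1}^{|\bd|}(H+k)(h+k).
\]
Summing over $\sigma$ and $\bd$, with the sign $(-1)^n$ from the factors
$\varphi_i$, gives~\eqref{eq:gammaformula}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A positive inverse mirror map and convergence}\label{sec:positive}

\subsection{The factorization}
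Work in $\Q[w_1^{\pm1},\ldots,w_n^{\pm1}][[\xi_1,\ldots,\xi_n]]$ and put
\[
 \phi=\Bigl(\sum_i\xi_iw_i\Bigr)\Bigl(\sum_i\xi_iw_i^{-1}\Bigr).
\]
Order $\Z^n$ lexicographically. Split any series as $f=f_++f_0+f_-$, according as
the exponent of $w$ is positive, zero or negative. By induction on the degree in
$\xi$, the equation
\begin{equation}\label{eq:chi}
 \chi=\phi+\chi_+\chi_-
\end{equation}
has a unique solution that vanishes at $\xi=0$, and \emph{its coefficients are
nonnegative integers}. By uniqueness, $w\mapsto w^{-1}$ exchanges $\chi_+$ and
$\chi_-$. Each monomial $\xi^{\mathbf k}w^{\mathbf v}$ of $\chi$ has
$\mathbf k\equiv\mathbf v\pmod2$ and $|\mathbf k|$ even. Thus $\chi_0$ is a series
in the $\xi_i^2$, and we define $\Phi(\bQ)=1+\chi_0$ with $Q_i=-\xi_i^2$.
Equation~\eqref{eq:chi} is then equivalent to
\begin{equation}\label{eq:WH}
 \Phi-\phi=(1-\chi_+)(1-\chi_-).
\end{equation}
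The first terms are
$\Phi=1-\mathsf e_1(\bQ)+\mathsf e_2(\bQ)-4\mathsf e_3(\bQ)+\cdots$.

\begin{theorem}\label{thm:WH}
\leavevmode
\begin{enumerate}
\item The inverse mirror map is $y_i=Q_i/\Phi(\bQ)$; that is, $e^g=\Phi$.
\item Let $\bQ\in\Omega_c$, $\xi_i^2=-Q_i$ and $|w_i|=1$. Then $\chi$ converges
absolutely and $|\chi_\pm|<1$. In particular $\Phi$ is holomorphic on $\Omega_c$,
and $\Phi(\bQ)\neq\phi(\xi,w)$.
\item On $\Omega$ the function $\Phi$ has no zero, and
$(\pm\sqrt{-y_1}\pm\cdots\pm\sqrt{-y_n})^2\neq1$ for every choice of signs.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) A sum of positive exponents is positive, so $\log(1-\chi_+)$ has no term
constant in $w$. The same holds for $\log(1-\chi_-)$. Take the logarithm
of~\eqref{eq:WH} and then the constant term:
\[
 \log\Phi=\sum_{k\geq1}\frac{(\phi^k)_0}{k\,\Phi^k}
 =g(Q_1/\Phi,\ldots,Q_n/\Phi).
\]
So $y_i=Q_i/\Phi$ solves $y_ie^{g(\by)}=Q_i$.

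(2) Fix positive masses, and put $\xi_i=m_i\sqrt t$ and $w_i=1$. Then $\chi_0$
becomes a power series $k(t)$, and $\chi_+$ and $\chi_-$ both become a power series
$c(t)$. These two series have nonnegative coefficients, and~\eqref{eq:WH} reads
$(1-c)^2=1+k-s_0t$. The function
\[
 t(s)=-Q(s)=s^{-1}\exp\bigl(-\E\log(1-\fq/s)\bigr)
\]
is real analytic in $1/s\in[0,1/s_0)$, has positive derivative in $1/s$, and has
image $[0,1/\varkappa)$. Let $s(t)$ be its inverse. By~(1) and~\eqref{eq:Rg}, as
series in $t$,
\[
 k(t)=t\,s(t)-1,\qquad c(t)=1-\sqrt{t\,(s(t)-s_0)} .
\]
The radicand is positive on $[0,1/\varkappa)$, so both right sides are real analytic
on that interval. By Pringsheim's theorem, a series with nonnegative coefficients is
singular at the positive point of its circle of convergence. Hence $k$ and $c$
converge on $[0,1/\varkappa)$, and $c(t)<1$ there.

Given $\bQ\in\Omega_c$, choose masses with $m_i^2>|Q_i|$ and $\varkappa<1$. For
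$|\xi_i|\leq m_i$ and $|w_i|=1$, the series $\chi_0$ and $\chi_\pm$ are dominated
term by term by $k(1)$ and $c(1)<1$. This proves~(2).

(3) By~(2) the series for $\log(1-\chi_\pm)$ converge uniformly on the torus, and
they have mean zero. So $\E\log|\Phi-\phi|=0$. Suppose that $\Phi(\bQ)=0$. Then
$\E\log|\phi|=0$, and by~(2) the sum $\sum_i\xi_iw_i$ has no zero on the torus. The
lengths $|\xi_i|$ therefore cannot close up into a polygon, so one of them, say
$|\xi_1|$, exceeds the sum of the others. Jensen's formula in $w_1$ now gives
$\E\log|\phi|=\log|Q_1|$. Hence $|Q_1|=1$ and $\bQ\notin\Omega$. Finally, the squares
in the statement are the values of $\phi/\Phi$ at the points
$w\in\{\pm1\}^n$, so they differ from $1$ by~(2).
\end{proof}

\begin{corollary}\label{cor:endpoint}
For all positive masses and every value $u$ taken by $\fq$,
\[
 \E\log|\fq-u|\leq\E\log(s_0-\fq).
\]
\end{corollary}
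\begin{proof}
If this fails, there is $r<1/\varkappa$ with $|Q(u+\ii\tau)|\leq r$ for all
$\tau>0$. The identity $\Phi(m_1^2Q,\ldots,m_n^2Q)=-sQ$ holds at $s=u+\ii\tau$ for
large $\tau$, hence for all $\tau>0$. Let $Q_*$ be a limit point of $Q$ as
$\tau\to0$. Put $\xi_i=m_i\sqrt{-Q_*}$ and choose $w$ with $\fq(w)=u$. Then
$\Phi=-uQ_*=\phi(\xi,w)$, contrary to Theorem~\ref{thm:WH}(2).
\end{proof}

For unit masses $\fq$ takes every value in $[0,n^2]$, and the corollary is the
hypothesis in the last assertion of \cite[Theorem~11.4]{MV}. That assertion, which
says that the Taylor radius of $y(Q)$ equals $\rho$, is thus unconditional.

\subsection{Convergence of the descendant series}
The inverse mirror map need not send $\Omega$ into the region where the series
$\mathcal S$ converges. We therefore continue $\mathcal S$ by its differential
equations.

\begin{theorem}\label{thm:convergence}
The series $\varsigma U$ converges absolutely and locally uniformly for
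$\bQ\in\Omega$ and $(\lambda,\alpha)\in\C^{n+1}$. In particular, for every $a\geq0$
and $\delta\in H^*_{\mathbb T}(Y)$, the series
$\sum_\bd\langle\psi^a\delta\rangle_\bd\,\bQ^\bd$ converges absolutely on $\Omega$.
\end{theorem}
\begin{proof}
Fix $\sigma$, evaluate all classes at $\sigma$, and put $f=\varsigma\mathcal S$. With
$\theta_i=y_i\partial_{y_i}$, the recursion for the coefficients of~\eqref{eq:S} gives
\[
 \bigl[\theta_i(\theta_i\pm\alpha_i)+y_i(\theta_y+H+1)(\theta_y+h+1)\bigr]f=0
 \qquad(1\leq i\leq n).
\]
On $(\C^*)^n$ the principal symbols are $\eta_i^2+y_i(\eta_1+\cdots+\eta_n)^2$. A
common zero $\eta\neq0$ has $\sum_i\eta_i\neq0$, and then
$\sum_i\pm\sqrt{-y_i}=1$ for some choice of signs. Off this hypersurface the
characteristic variety is contained in the zero section. The system is therefore an
integrable connection there \cite[Proposition~2.2.5]{HTT}, and its local solutions
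continue along every path. This is the easy half of the description of the singular
locus of $F_C$ in~\cite{HT}.

Fix the weights and a polydisc $\mathbb D\subset\Omega$ centred at $0$, and put
$\mathbb D^*=\mathbb D\cap(\C^*)^n$. By Theorem~\ref{thm:WH}(3), the map
$\bQ\mapsto\by$ is holomorphic on $\mathbb D$, and it sends $\mathbb D^*$ into
$(\C^*)^n$ minus the hypersurface. So $f(\by(\bQ))$ continues along every path in
$\mathbb D^*$. The group $\pi_1(\mathbb D^*)$ is generated by arbitrarily small loops
near the origin, and along these the function is single-valued. It is therefore
holomorphic on $\mathbb D^*$. Its Laurent series on $\mathbb D^*$ is its Taylor series
at the origin, which consequently converges on $\mathbb D$. For small $\bQ$ the
function is jointly holomorphic in $\bQ$ and the weights. Hartogs' lemma
\cite[Section~2.2]{Hormander} then shows that it is holomorphic on
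$\Omega\times\C^{n+1}$.

The domain $\Omega$ is star-shaped and $\Phi$ has no zero on it. So $g=\log\Phi$ and
$1/A=1-\theta_Qg$ are holomorphic on $\Omega$. By Proposition~\ref{prop:serre},
\[
 \sum_{\bd\neq0}(|\bd|+h)\,\varsigma U_\bd\,\bQ^\bd=\varsigma-A^{-1}e^{-hg}f
\]
is holomorphic on $\Omega\times\C^{n+1}$. On a compact set of weights,
$\bigl||\bd|+h\bigr|\geq1$ for all but finitely many $\bd$. The Cauchy estimates thus
give the asserted convergence at each fixed point. The coordinates of
$\varsigma U_\bd$ are entire, and they are linear combinations of its values at the
fixed points, divided by products of the $\alpha_i$. The maximum principle extends
the estimates across $\alpha_i=0$.

For the last assertion take $\delta$ homogeneous. The series is then a homogeneous
part, in the weights, of the holomorphic function $\int_YH\delta\,U$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
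\section{The descendant assembly}\label{sec:assembly}

Let $\mathcal U=\{s\in\C\setminus[0,\infty):|Q(s)|<\rho\}$.

\begin{theorem}\label{thm:assembly}
For $s\in\mathcal U$, as meromorphic functions of $(\lambda,\alpha)\in\C^{n+1}$,
\begin{equation}\label{eq:main}
 \Isun(s)=\mathcal N\,\Pi(s)\,e^{-\lambda R}
 \left[\int_YH\,\Gv\bQ^p-\sum_{\bd\neq0}\bQ^\bd
 \Bigl\langle\frac{(|\bd|+H-\lambda)\,\Gv\bQ^p}{1-\psi}\Bigr\rangle_\bd\right].
\end{equation}
Near any point of $\C^{n+1}$ the terms have a common holomorphic denominator. After
multiplication by it, the series converges absolutely and locally uniformly.
\end{theorem}
\begin{proof}
By~\eqref{eq:U} the bracket equals $\int_YH\,\Gv\bQ^p\bigl(1-(\theta_Q+h)U\bigr)$. The
class $\Gv$ is meromorphic and independent of $\bd$. So the convergence statement
follows from Theorem~\ref{thm:convergence}, and the right side of~\eqref{eq:main} is
meromorphic on $\mathcal U\times\C^{n+1}$.

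Let $s=-T$ with $T$ large, and let $(\lambda,\alpha)\in\mathcal P_0$. Insert
Proposition~\ref{prop:serre} into Theorem~\ref{thm:gamma}. By~\eqref{eq:Rg},
\[
 \by^pe^{Hg}=\bQ^p,\qquad T^{\lambda-1}Ae^{-\lambda g}=R'(s)\,e^{-\lambda R},
\]
and this gives~\eqref{eq:main} for such $s$.

The set $\mathcal U$ contains all points of $\C\setminus[0,\infty)$ of large modulus.
Also $|Q(s)|=\exp(-\E\log|\fq-s|)$ decreases when $s$ moves vertically away from the
real axis. Hence $\mathcal U$ is connected, and~\eqref{eq:main} holds on
$\mathcal U\times\mathcal P_0$. The right side is therefore the meromorphic
continuation of $\Isun$ in the weights.
\end{proof}

\begin{corollary}[The real axis]\label{cor:cut}
Suppose that $\varkappa\geq\max_im_i^2$, which holds if no mass exceeds the sum of the
others. Then~\eqref{eq:main} converges at every $s>s_0$ and gives $\Isun(s\pm\ii0)$,
with $R=\log|Q|\pm\ii\pi$. If instead $\varkappa\leq\max_im_i^2$,
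then~\eqref{eq:main} holds at every $s<0$.
\end{corollary}
\begin{proof}
For $s>s_0$ one has $|Q(s)|<1/\varkappa$. The first assertion follows
from~\eqref{eq:polygon} by taking boundary values. For $s<0$, Jensen's formula in
$w_i$ gives $\E\log(\fq-s)>\E\log\fq\geq\log m_i^2$ for each $i$.
\end{proof}

\begin{corollary}[Two dimensions]\label{cor:two}
Let $D=2$ and $\nu_i=1$. Put $\log Q_i=R+\log m_i^2$ and
\[
 G(t)=\sum_{k\geq0}\gamma_kt^k
 =\exp\sum_{r\geq1}\frac{2\zeta(2r+1)}{2r+1}\,t^{2r+1}.
\]
Then for $s\in\mathcal U$, in terms of the ordinary invariants of $X_n$,
\begin{multline*}
 \frac{\Isun(s)}{\Pi(s)}
 =\sum_{k=0}^{n-1}(-1)^k(k+1)!\,\gamma_k\,\mathsf e_{n-1-k}(\log Q_1,\ldots,\log Q_n)\\
 -\sum_{\bd\neq0}\bQ^\bd\sum_{a=0}^{n-2}
 \bigl\langle\psi^a\,(|\bd|+H)\,G(-H)\,\bQ^p\bigr\rangle_\bd .
\end{multline*}
The terms with $\bd\neq0$ have degree at most $n-2$ in $R$, and their coefficient of
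$R^{n-2}$ is $-\theta_Q\Dcal_0$.
\end{corollary}
\begin{proof}
Here $\lambda=\alpha_i=0$ and $p_i^2=0$. The Taylor series of $\log\Gamma$ gives
$\Gv=G(-H)$, and $\int_YH^{k+1}\bQ^p=(k+1)!\,\mathsf e_{n-1-k}(\log Q_1,\ldots,\log Q_n)$.
Now use Proposition~\ref{prop:local}. Only insertions of total degree $n-2$
contribute, and $R$ enters through $e^{HR}$. This gives the last assertion.
\end{proof}

For unit masses, expanding $G(-H)e^{HR}$ in powers of $H$ gives
\cite[Theorem~10.1]{MV}. For unequal masses the first sum adds a constant to the
coefficient of $R^{n-2}$. The introduction suppressed this constant, which has no
effect on convergence. More generally, if all $\nu_i$ equal $D/2$, then $\alpha=0$,
and~\eqref{eq:main} involves only the fibre-equivariant invariants of $X_n$ itself.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The exact domain of convergence}\label{sec:sharp}

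In this section all the weights vanish. Put $b_i=|\sum_{j\neq i}m_jw_j|$ and
\begin{equation}\label{eq:B}
 B(s)=\sum_{i=1}^nB_i(s),\qquad
 B_i(s)=\E\int_0^\infty\frac{dv}{(1+v)(m_i^2v+s)-b_i^2v}.
\end{equation}
This function is holomorphic in the upper half-plane. For $s>0$ one has
$(1+v)(m_i^2v+s)\geq(m_i+\sqrt s)^2v$, whereas $b_i\leq\sqrt{s_0}-m_i$. So $B$ is also
holomorphic near the closed ray $[s_0,\infty)$, and it is positive on that ray.

\begin{lemma}\label{lem:primary}
For large positive $s$,
\begin{equation}\label{eq:primary}
 \frac{\theta_Q\Dcal_0}{n-1}=\sum_{i=1}^n\log(-Q_i)-\frac{B(s)}{R'(s)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $S_i$ be the coefficient of $p_i$ in $\mathcal S$. Multiply
Proposition~\ref{prop:serre} by $H\delta_0$ and integrate over $Y$. Only the part of
degree one contributes, and $\int_YH\delta_0\,p_i=n-1$. Hence
\[
 \theta_Q\Dcal_0=(n-1)\sum_i(g-S_i/A).
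\]
Since $\log(-Q_i)=g+\log(-y_i)$ and $R'=-A/s$, it remains to show that
$A\log(-y_i)+S_i=-sB_i$. The left side is the derivative at $\epsilon=0$ of
\[
 \sum_{\bd\geq0}(-\by)^\bd(-y_i)^\epsilon\,
 \frac{\Gamma(1+|\bd|+\epsilon)^2}{\Gamma(1+d_i+\epsilon)^2\prod_{j\neq i}d_j!^2}.
\]
Represent the numerator by~\eqref{eq:mellin} with $\lambda=0$ and $T$ replaced by $s$.
The derivative at $\epsilon=0$ of $\sum_d(x/2)^{2d+2\epsilon}/\Gamma(1+d+\epsilon)^2$
is $-2K_0(x)$. Termwise integration is valid for $s>s_0$, and it gives
\[
 A\log(-y_i)+S_i
 =-2s\int_0^\infty rK_0(\sqrt s\,r)\,K_0(m_ir)\prod_{j\neq i}I_0(m_jr)\,dr .
\]
Comparing Taylor coefficients shows that $\prod_{j\neq i}I_0(m_jr)=\E I_0(b_ir)$.
Finally, equate~\eqref{eq:bessel} with~\eqref{eq:simplex} for two edges of masses
$\sqrt s$ and $m_i$, and continue to the squared momentum $b_i^2$, which is below their
threshold:
\[
 2\int_0^\infty rK_0(\sqrt s\,r)K_0(m_ir)I_0(b_ir)\,dr
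 =\int_0^1\frac{du}{su+m_i^2(1-u)-b_i^2u(1-u)} .
\]
The substitution $u=1/(1+v)$ turns this into the inner integral of~\eqref{eq:B}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $n\geq3$. For all positive masses, the series $\Dcal_0(m_1^2Q,\ldots,m_n^2Q)$ has
radius of convergence $\rho$. The interior of the set where $\Dcal_0(\bQ)$ converges
absolutely is $\Omega$.
\end{theorem}
\begin{proof}
Let $\rho'$ be the radius. Theorem~\ref{thm:convergence} gives $\rho'\geq\rho$.

\medskip\noindent\textbf{1. The threshold.}
Suppose that $\rho'>1/\varkappa$. Then~\eqref{eq:primary} holds for all $s>s_0$. Use
the coordinate $\ell=\log(-Q)$. It satisfies $d\ell/ds=R'(s)$, and it tends to
$\ell_0=-\log\varkappa$ as $s\downarrow s_0$. Let $\widetilde B$ be a primitive of $B$
near $s_0$. By~\eqref{eq:primary}, the function
$d\widetilde B(s(\ell))/d\ell=B/R'$ extends holomorphically to $\ell_0$. Since
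$B(s_0)>0$, the map $\widetilde B$ is invertible near $s_0$. So $s(\ell)$ extends
holomorphically to $\ell_0$. Let $k\geq1$ be the order of the zero of $s(\ell)-s_0$.

If $k=1$, then $R'$ extends holomorphically to $s_0$. This contradicts Pringsheim's
theorem, because $-R'=\sum_j\E(\fq^j)s^{-j-1}$ has positive coefficients and
$\E(\fq^j)^{1/j}\to s_0$. If $k\geq2$, then $|R'(s)|\geq c\,(s-s_0)^{-1/2}$ near $s_0$
for some $c>0$. However, \eqref{eq:mellin} gives
\[
 -R'(s)=\int_0^\infty rK_0(\sqrt s\,r)\prod_{j=1}^nI_0(m_jr)\,dr ,
\]
and for large $r$ the integrand is $O(r^{(1-n)/2}e^{-(\sqrt s-\sqrt{s_0})r})$. As
$n\geq3$, it follows that $R'(s)=O(|\log(s-s_0)|)$, which is again a contradiction.
Hence $\rho'\leq1/\varkappa$.

\medskip\noindent\textbf{2. A dominant mass.}
By~\eqref{eq:polygon} it remains to prove $\rho'\leq1/m_1^2$ when
$m_1>m_2+\cdots+m_n$. In this case $\fq$ is bounded away from zero, and
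$\E\log\fq=\log m_1^2$. So $|Q(\ii\tau)|\leq1/m_1^2$ for $\tau>0$, and $R(\ii\tau)$ and
$R'(\ii\tau)$ stay bounded as $\tau\to0$. Suppose that $\rho'>1/m_1^2$.
Then~\eqref{eq:primary} continues through large $|s|$ to the whole ray $s=\ii\tau$, and
it shows that $B(\ii\tau)$ is bounded as $\tau\to0$.

Put $c_i=m_i^2-b_i^2$. On the torus these functions are bounded away from zero, with
$c_1>0$ and $c_i<0$ for $i\geq2$. The denominator in~\eqref{eq:B} is
$m_i^2v^2+(s+c_i)v+s$. Its roots are $v_1=-s/c_i+O(s^2)$ and $v_2=-c_i/m_i^2+O(s)$. So
the inner integral at $s=\ii\tau$ is
\[
 -\frac{\Log(-v_1)-\Log(-v_2)}{m_i^2(v_1-v_2)}=-\frac{\log\tau}{c_i}+O(1),
\]
uniformly on the torus. The average of $1/\fq$ over $w_i$ alone is $1/|c_i|$. Therefore
\[
 B(\ii\tau)=(n-2)\,\E(1/\fq)\,\log\tau+O(1),
\]
which is unbounded. This proves $\rho'=\rho$.

\medskip\noindent\textbf{3. Several variables.}
Let $\bQ$ be an interior point of the set of absolute convergence. There are positive
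masses with $m_i^2\geq|Q_i|$ for which $\rho'>1$. Then $\rho>1$, and so
$\bQ\in\Omega$. The opposite inclusion is Theorem~\ref{thm:convergence}.
\end{proof}

\begin{remark}
For $n\geq3$ the full expansion of Corollary~\ref{cor:two} diverges outside the disc as
well, apart from at most $n-2$ values of $R$. Group its terms by total degree as
$\sum_{k\geq1}Q^kP_k(R)$, where $\deg P_k\leq n-2$. Suppose that this series converged
at $n-1$ distinct values of $R$, all with $|e^R|\geq r>\rho$. Interpolation would bound
the coefficient of $R^{n-2}$ in $P_k$ by $O(r^{-k})$, contrary to
Theorem~\ref{thm:sharp}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consistency checks}\label{sec:checks}

The following computations test signs and normalizations. No proof above depends on
them.

\medskip\noindent\textbf{Degree one.}
Let $\bd$ be the $i$th unit vector. Then $\Mbar_{0,1}(Y,\bd)=Y$, $\psi=\alpha_i-2p_i$,
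$E_-=0$ and $e(E'_+)=H+\psi$. Hence
\begin{equation}\label{eq:degreeone}
 U_\bd=\frac{H-2p_i+\alpha_i}{1+2p_i-\alpha_i}.
\end{equation}
The coefficient of $y_i$ in~\eqref{eq:mirror} gives
$U_\bd=(H+1)/\Delta_\bd(1)-1$, which is the same class.

\medskip\noindent\textbf{One loop in two dimensions.}
For $n=2$ the string equation removes the second sum of Corollary~\ref{cor:two}, so
$\Isun=-R'\log(Q_1Q_2)$. Put $\Sigma=m_1^2+m_2^2-s$ and
$\Lambda=(\Sigma^2-4m_1^2m_2^2)^{1/2}$. Then $R'=1/\Lambda$ and
$1/Q=(\Sigma+\Lambda)/2$. We recover the classical value
\[
 \Isun=\frac1\Lambda\log\frac{\Sigma+\Lambda}{\Sigma-\Lambda}.
\]

\medskip\noindent\textbf{All loops in one dimension.}
For $D=1$ and $\nu_i=1$ the position-space propagators are exponentials, and
\[
 \Isun(s)=\frac{\pi^{(n-1)/2}}{m_1\cdots m_n}\,\frac{\mathsf e_1}{s_0-s},
\]
where now $\mathsf e_k=\mathsf e_k(m_1,\ldots,m_n)$. All the weights equal $1/2$. The
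factor $H/\Gamma(1-H)$ removes the fixed points with $|\sigma|$ even. Up to first order
in $Q$ only $|\sigma|=1$ and $|\sigma|=3$ remain. By~\eqref{eq:degreeone}, the right side
of~\eqref{eq:main} is $\pi^{(n-1)/2}R'/(m_1\cdots m_n)$ times
\[
 \sum_im_i\Bigl(1-2Q\sum_{j\neq i}m_j^2\Bigr)-6\,\mathsf e_3\,Q+O(Q^2)
 =\mathsf e_1\,(1-2\,\mathsf e_2\,Q)+O(Q^2).
\]
At $s=-T$ one has $R'\,(1-2\mathsf e_2Q)=1/T-s_0/T^2+O(T^{-3})$, in agreement with the
closed form.

\end{document}
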